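\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\Cp}{{\bf C}_p}
\newcommand{\so}{{\mathcal O}}
\newcommand{\sff}{{\mathcal F}}
\newcommand{\sg}{{\mathcal G}}
\newcommand{\sm}{{\mathcal M}}
\newcommand{\sn}{{\mathcal N}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\eet}{\text{\rm\'et}}
\newcommand{\proeet}{\text{\rm pro\'et}}
\newcommand{\rg}{{\rm R}\Gamma}
\newcommand{\limone}{{\rm R}^1\!\lim}
\DeclareMathOperator{\coker}{coker}
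\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Continuity for $p$-adic geometric \'etale cohomology]
{Continuity and Artin vanishing for $p$-adic geometric \'etale cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over a spherically complete algebraically closed $p$-adic field, the integral $p$-adic \'etale cohomology of a partially proper rigid analytic variety is the inverse limit of the cohomologies of its quasi-compact opens. It follows that Stein varieties have no $p$-adic \'etale cohomology above their dimension. Both statements allow singularities and Zariski-constructible coefficients, and each characterizes spherically complete fields. Over $\Cp$ we prove a dichotomy for mod $p$ coefficients: the system of cohomology groups of quasi-compact opens is either essentially finite or has uncountable $\limone$. As an application, the second integral \'etale cohomology of the coverings of the Drinfeld half-plane vanishes over spherically complete fields but in general not over $\Cp$. The proofs express \'etale cohomology in terms of finite dimensional groups defined by inequalities over the tilt of the base field.
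\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$ and a complete algebraically closed extension $C$ of $\Q_p$.

\subsection{The problem}
The pro-\'etale cohomology $H^i_{\proeet}(X,\Q_p)$ of a smooth partially proper variety $X$ is by now well understood. It can be computed with differential forms \cite{CDN3}, \cite{CN}, and it satisfies a Poincar\'e duality \cite{CGN}, \cite{ALBM}. The group that realizes the $p$-adic local Langlands correspondence in \cite{CDN1}, \cite{CDN5} is a different one, namely
$$H^i_{\eet}(X,\Q_p):=H^i_{\eet}(X,\Z_p)[1/p].$$
Much less is known about it (see \cite[Sec.\,1.3, Sec.\,2.2.3]{CN}).

The first difficulty is the passage from quasi-compact opens to $X$. If $U_0\Subset U_1\Subset\cdots$ is an exhaustion of $X$ by quasi-compact opens, we have the exact sequence
$$0\to \limone_n H^{i-1}_{\eet}(U_n,\Fp)\to H^i_{\eet}(X,\Fp)\to \lim_n H^i_{\eet}(U_n,\Fp)\to 0.$$
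With ${\bf F}_\ell$ in place of $\Fp$, $\ell\neq p$, the left term vanishes because the groups are finite. For the pro-\'etale cohomology of a smooth Stein variety it vanishes by a density argument. Here the groups are infinite and discrete, and neither argument applies.

The left term can indeed be nonzero. Let $X$ be the open unit disc and $U_n$ the closed disc of radius $\rho_n$. The Kummer classes of the functions $1+aT$, $|a|<1/\rho_n$, exhibit a strictly decreasing sequence of balls in the cohomology of the $U_n$. Colmez, Dospinescu and Nizio{\l} showed that $H^2_{\eet}(X,\Q_p)$ vanishes if $C$ is spherically complete and does not vanish if $C=\Cp$ \cite[Th.\,A.6]{CDN2}. The survey \cite{CN} records this as a puzzle (Sec.\,2.3.2), and asks whether $H^2_{\eet}$ vanishes for the coverings of the Drinfeld half-plane (Sec.\,2.2.3). We study this $\limone$ for all partially proper varieties.

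\subsection{The main results}
By a {\em constructible system} on a rigid analytic variety $X$ we mean an inverse system $\sff=(\sff_j)_{j\geq0}$ of Zariski-constructible \'etale sheaves, each killed by a power of $p$. We set $\rg_{\eet}(X,\sff):={\rm R}\lim_j\rg_{\eet}(X,\sff_j)$. This covers single torsion sheaves, $\Z_p$-local systems, and Zariski-constructible $\Z_p$-sheaves.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item The field $C$ is spherically complete.
\item {\rm (Continuity)} For every partially proper variety $X$ over $C$, every constructible system $\sff$ on $X$ and every $i$, the map
$$H^i_{\eet}(X,\sff)\to\lim_{U,j}H^i_{\eet}(U,\sff_j)$$
is an isomorphism. Here $U$ runs through the quasi-compact opens of $X$.
\item {\rm (Artin vanishing)} For every Stein variety $X$ over $C$ and every constructible system $\sff$ on $X$, we have $H^i_{\eet}(X,\sff)=0$ for $i>\dim X$.
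\item We have $H^2_{\eet}(D,\Fp)=0$ for every open disc $D$ over $C$, of any real radius.
\end{enumerate}
\end{theorem}

The substance is the implication $(1)\Rightarrow(2)$. Statement (3) is the analog for $\ell=p$ of the theorem of Andreotti and Frankel. No smoothness, formal model, or discretely valued field of definition is required.

Over an arbitrary $C$, the usual way to kill $\limone$ is to verify the Mittag-Leffler condition. Our second theorem says that this condition can only hold for the trivial reason. Call a tower of abelian groups $(G_n)$ {\em essentially finite} if, for every $n$, the image of $G_m$ in $G_n$ is finite for some $m\geq n$.

\begin{theorem}\label{finite}
{\rm (Finiteness theorem)} Let $X$ be a partially proper variety over $C$, let $(U_n)$ be an exhaustion of $X$, and let $\sff$ be a Zariski-constructible sheaf of $\Fp$-modules on $X$. Let $i\geq 0$.
\begin{enumerate}
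\item The tower $(H^i_{\eet}(U_n,\sff))_n$ is Mittag-Leffler if and only if it is essentially finite.
\item Assume that $\so_C/p$ is countable, for example that $C=\Cp$. Then either this tower is essentially finite, or the subgroup $\limone_nH^i_{\eet}(U_n,\sff)$ of $H^{i+1}_{\eet}(X,\sff)$ is uncountable.
\end{enumerate}
\end{theorem}

For $X$ proper the tower is constant, and (1) is the finiteness theorem of Scholze \cite{Sch13}, in the form given in \cite{BH}.

\subsection{A corollary}
Let $K$ be a finite extension of $\Q_p$. Let $\sm^d_{n,C}$ be the $n$-th covering in the Drinfeld tower for ${\rm GL}_{d+1}(K)$, viewed over $C\supset K$. It has dimension $d$.

\begin{corollary}\label{drinfeld}
\begin{enumerate}
\item If $C$ is spherically complete, then $H^i_{\eet}(\sm^d_{n,C},{\mathbb L})=0$ for all $i>d$ and every $\Z_p$-local system ${\mathbb L}$.
\item If $K=\Q_p$, $p>2$ and $n\geq1$, then $H^2_{\eet}(\sm^1_{n,\Cp},\Z_p)/p$ is uncountable.
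\end{enumerate}
\end{corollary}

\begin{remark}
Thus the question from \cite{CN} has a positive answer, in every dimension, over spherically complete fields, and its integral form has a negative answer over $\Cp$. We do not determine whether $H^2_{\eet}(\sm^1_{n,\Cp},\Z_p)$ is killed by a power of $p$. So the question with $\Q_p$-coefficients over $\Cp$ itself is not settled here.
\end{remark}

\subsection{Passage to definable groups}
In \cite{CGN}, pro-\'etale cohomology is controlled by seeing it as the points of a geometric object built from Banach-Colmez spaces. We use an elementary integral substitute for these spaces. A {\em definable group} is a subquotient of $W_N(\so_{C^\flat})^r$ given by finitely many polynomial inequalities in the Witt coordinates. We show that the tower $(H^i_{\eet}(U_n,\sff_n))_n$ is, up to pro-isomorphism, an extension of two towers of definable groups (Theorem \ref{structure}).

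To do this we resolve $\sff_n$ by an Artin-Schreier complex
$$\sff_n\otimes[\pi^a]\bA/[\pi^b]\bA\xrightarrow{1-\varphi^{-1}}\sff_n\otimes[\pi^a]\bA/[\pi^{b/p}]\bA,\qquad \bA=\bA_{\inf},$$
in which $a\leq0<b$ are arbitrary. Restriction from $U_{n+1}$ to $U_n$ has almost finitely generated image on the cohomology of each term. Letting $a$ and $b$ move with $n$ removes the word ``almost'': the transition maps then factor through finitely presented modules.

The kernel of $1-\varphi^{-1}$ is not a module, so linear compactness does not apply to it. Instead we use quantifier elimination to reduce its $\limone$ to nested balls in one variable. This gives Theorem \ref{main}. The same choice of $a$ and $b$ makes the transition maps strict contractions, and Theorem \ref{finite} follows from the maximum principle.

\subsection{Related work}
Artin vanishing on affinoids is due to Hansen \cite{Han}, Bhatt-Mathew \cite{BM} and, in the generality we use, Gabber-Zavyalov \cite{GZ}. Hansen deduced it for Stein spaces when the coefficients are prime to $p$. For $\ell=p$, it was known in examples that can be computed, such as the open disc \cite{CDN2} and the Drinfeld symmetric spaces \cite{CDN4}. See also \cite{GJ} for the related ${\mathbb G}_m$-cohomology.

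The role of spherical completeness in function theory goes back to Lazard \cite{Laz} and van der Put \cite{vdP}. The work closest to ours is that of Shao \cite{Shao}. It studies $\limone$ for the cohomology of integral structure sheaves on smooth partially proper varieties, by means of almost finitely generated images and linear compactness. It is the linear counterpart of Theorem \ref{main}.

The almost finiteness in Section \ref{periods} is a d\'evissage of a lemma of Scholze \cite{Sch13}, and the use of the Artin-Schreier sequence on the tilt also comes from there. Proposition \ref{compact} is in the spirit of the optimal approximation property of additive polynomials studied in \cite{DK}, \cite{Dur}.

\subsubsection*{Notation and conventions}
A variety is a separated adic space locally of finite type over $\Spa(C,\so_C)$. It need not be smooth or reduced. In the statements above and in Section \ref{etale}, varieties are countable at infinity.

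Let $X$ be partially proper, and let $[X]$ be its Berkovich space, which is a locally compact Hausdorff quotient of $X$. A {\em neighborhood} of a compact set $Z\subset[X]$ will mean a quasi-compact open of $X$ containing the preimage of $Z$; it then contains the preimage of an open set containing $Z$. For quasi-compact opens, $U\Subset V$ means that $V$ contains the closure of $U$, that is, $V$ is a neighborhood of the image of $U$ in $[X]$. Every neighborhood $V$ of $Z$ contains a neighborhood $V'\Subset V$ of $Z$, and every point of $[X]$ has a basis of affinoid neighborhoods. An {\em exhaustion} is a covering by quasi-compact opens $U_0\Subset U_1\Subset\cdots$. We call $X$ {\em Stein} if it has an exhaustion by affinoids.

We write $O$ for the valuation ring of $C^\flat$, $\mm$ for its maximal ideal, and $k$ for its residue field. We choose $\pi\in O$ with $|\pi^\sharp|=|p|$, so that $O/\pi=\so_C/p$. We set $A=W(O)$, with Frobenius $\varphi$. Exponents of $\pi$ lie in $\Z[1/p]$, and $\varepsilon$ denotes a positive element of $\Z[1/p]$. A {\em tower} is an inverse system indexed by the integers $n\geq0$.

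\section{Definable groups}
This section contains no geometry. We prove two results about towers of groups defined by inequalities over $C^\flat$: Proposition \ref{compact} and Proposition \ref{rigid}.

\subsection{Definitions}
A subset of $(C^\flat)^s$ is {\em definable} if it is a finite Boolean combination of sets $\{|f|\leq|g|\}$, with $f,g$ polynomials over $C^\flat$. A {\em ball} is a point of $C^\flat$, or an open or closed ball with radius in $|(C^\flat)^\times|$. Since $C^\flat$ is algebraically closed, we have the following classical facts.
\begin{itemize}
\item The image of a definable set under a coordinate projection is definable (Robinson \cite{Rob}).
\item A definable subset of $O$ is a finite union of sets $b\setminus(b_1\cup\dots\cup b_r)$, where $b$ and the $b_j\subsetneq b$ are balls (Holly \cite{Hol}).
\end{itemize}
As $k$ is infinite and the value group is dense, no ball is a finite union of strictly smaller balls. Hence a ball contained in a finite union of balls is contained in one of them.

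\begin{lemma}\label{balls}
A definable subgroup $H$ of $O$ contains a ball around $0$ with finite index. In particular, every definable coset in $O$ is a finite union of balls.
\end{lemma}
\begin{proof}
Let $S=b\setminus\bigcup_jb_j$ be one of the pieces of $H$, and let $B=b-b$, a ball around $0$. If $z\in B$, the balls $b_j$ and $b_j-z$ do not cover $b$. So there is $x\in S$ with $x+z\in S$, and $z\in H$. Hence $B\subset H$, and $S$ lies in one coset of $B$. The largest of these finitely many balls $B$ has finite index in $H$.
\end{proof}

We identify $W_N(O)^r$ with $O^{Nr}$ by means of Witt coordinates.

\begin{definition}
A {\em definable group} is a quotient $G'/G''$, where $G''\subset G'$ are definable subgroups of some $W_N(O)^r$. A homomorphism $G_1'/G_1''\to G_2'/G_2''$ is {\em definable} if the preimage of its graph in $G_1'\times G_2'$ is definable.
\end{definition}

Sums and composites of definable homomorphisms are definable, and their kernels and cokernels are definable groups. A finitely presented $W_N(O)$-module, with a chosen presentation, is a definable group. An $A$-linear or $\varphi^{-1}$-semilinear map between two such modules is definable: it lifts to a matrix over $A$, composed in the second case with the extraction of $p$-th roots of the Witt coordinates.

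\subsection{Compactness}

\begin{proposition}\label{compact}
Assume that $C$ is spherically complete. If $(G_n)$ is a tower of definable groups with definable transition maps, then $\limone_nG_n=0$.
\end{proposition}
\begin{proof}
First, every decreasing sequence of balls in $C^\flat$ has a common point. If the radii tend to $0$, this follows from completeness. Otherwise we discard finitely many terms, translate and rescale, and assume that the balls lie in $O$ and have radius $>|\pi|$. Through $O/\pi=\so_C/p$ they then correspond to a decreasing sequence of balls in $\so_C$, which has a common point.

Next, a decreasing sequence $(D_m)$ of nonempty finite unions of balls has a common point. Indeed, each of the balls making up $D_{m+1}$ lies in one of those making up $D_m$, so K\"onig's lemma yields a decreasing sequence of balls $b_m\subset D_m$.

Now write $G_n=G_n'/G_n''$ with $G_n'\subset L_n=W_{N_n}(O)^{r_n}$, and let $t$ denote the transition maps. Let $(y_n)\in\prod_nG_n$. Set $L=\prod_nL_n$, and let $E_m$ be the set of $(x_n)\in L$ such that
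$$x_n\in G'_n\ \text{ for } n\leq m+1,\qquad \bar x_n-t(\bar x_{n+1})=y_n\ \text{ in } G_n\ \text{ for }n\leq m.$$
We must show that $\bigcap_mE_m\neq\emptyset$. Each $E_m$ is nonempty, since the equations can be solved by descending induction. It is a coset of a subgroup of $L$, and it is given by a definable condition on finitely many coordinates.

Enumerate all the Witt coordinates of $L$ as $z_1,z_2,\dots$, going through the factors $W_{N_n}(O)$ one after another and through the coordinates of each factor in their natural order. Then $L^{(j)}=\{z_1=\dots=z_j=0\}$ is a subgroup, and its cosets are the fibers of $(z_1,\dots,z_j)$. By the shape of the Witt addition law,
\begin{equation}\label{witt}
z_{j+1}(x+h)=z_{j+1}(x)+z_{j+1}(h),\qquad x\in L,\ h\in L^{(j)}.
\end{equation}

We choose inductively $c_1,c_2,\ldots\in O$ such that
$$E_m^{(j)}:=E_m\cap\{z_1=c_1,\dots,z_j=c_j\}\neq\emptyset\quad\text{for all }m.$$
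Assume that $c_1,\dots,c_j$ have been chosen. Then $E_m^{(j)}$ is a coset of a subgroup of $L^{(j)}$. By \eqref{witt}, $D_m=z_{j+1}(E_m^{(j)})$ is a coset in $O$, and it is definable by Robinson's theorem. By Lemma \ref{balls}, the $D_m$ form a decreasing sequence of nonempty finite unions of balls. We take for $c_{j+1}$ a common point.

Since membership in $E_m$ depends on finitely many coordinates, the point $(c_j)_j$ lies in every $E_m$.
\end{proof}

\subsection{Rigidity}
From now on $C$ is arbitrary. The towers that come from geometry have the following additional structure.

\begin{definition}\label{pair}
A {\em Frobenius pair} consists of two towers of $A$-modules $(P_n)$, $(P'_n)$ and two maps of towers $\alpha,\psi:(P_n)\to(P_n')$ such that:
\begin{enumerate}
\item each $P_n$ and each $P_n'$ is a finitely presented module over some $W_N(O)$ and is killed by a power of $[\pi]$;
\item each transition map is $[\pi^\varepsilon]$ times an $A$-linear map, for some $\varepsilon>0$;
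\item the maps $\alpha_n$ are $A$-linear and the maps $\psi_n$ are $\varphi^{-1}$-semilinear.
\end{enumerate}
We denote the pair by $\delta=\alpha-\psi$. The towers $\ker\delta$ and $\coker\delta$ are towers of definable groups with definable transition maps.
\end{definition}

Call a tower $(G_n)$ {\em virtually Mittag-Leffler} if for every $n$ there is $m\geq n$ such that, for all $m'\geq m$, the image of $G_{m'}$ in $G_n$ has finite index in the image of $G_m$. This is the Mittag-Leffler condition in the category of abelian groups modulo finite groups, so it is invariant under pro-isomorphisms.

\begin{proposition}\label{rigid}
Let $\delta$ be a Frobenius pair whose modules are killed by $p$.
\begin{enumerate}
\item If $\coker\delta$ is virtually Mittag-Leffler, it is pro-zero.
\item If $\ker\delta$ is virtually Mittag-Leffler, it is essentially finite.
\end{enumerate}
\end{proposition}

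We need one lemma for each claim.

\begin{lemma}\label{generic}
Let $S\subset O^r$ be a definable subgroup whose image in $k^r$ has finite index. Then $S=O^r$.
\end{lemma}
\begin{proof}
Scale each nonzero polynomial in a definition of $S$ to have Gauss norm $1$, and let $h\in k[x_1,\dots,x_r]$ be the product of the reductions. On $\Omega=\{x\in O^r: h(\bar x)\neq0\}$ all these polynomials have constant absolute value. So $S$ either contains $\Omega$ or is disjoint from it. A subgroup of finite index of $k^r$ is Zariski dense, hence $\Omega\subset S$. For $z\in O^r$ there is $x$ with $h(\bar x)h(\bar x+\bar z)\neq0$, and then $z=(x+z)-x\in S$.
\end{proof}

By a {\em form} we mean a function $g(x)=\sum_ia_ix_i+\sum_ib_ix_i^{1/p}$ on $O^r$, with $a_i,b_i\in C^\flat$. The two sums are its linear and semilinear parts. Forms are additive.

\begin{lemma}\label{maximum}
Let $f,g_1,\dots,g_s$ be forms, and set
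$$G=\{x\in O^r: |g_j(x)|\leq1\text{ for all }j\},\qquad G^\circ=\{x\in\mm^{\oplus r}:|g_j(x)|<1\text{ for all }j\}.$$
If $f(G^\circ)+O$ has finite index in $f(G)+O$, then $(f(G)+O)/O$ is finite.
\end{lemma}
\begin{proof}
After the substitution $x_i\mapsto x_i^p$, the functions $f,g_j$ are additive polynomials, and $G$ is the set of $C^\flat$-points of the affinoid algebra
$$R=C^\flat\langle x_1,\dots,x_r,w_1,\dots,w_s\rangle/(w_j-g_j(x))_j.$$
The group $f(G)$ is bounded and definable. By Lemma \ref{balls}, and since we are in characteristic $p$, we have $f(G)=B+\Phi$ with $B$ a ball around $0$ and $\Phi$ a finite group. If $B\subset O$ we are done. Assume that this is not the case. Then $B$ has radius $\rho>1$ and $f(G)\supset O$.

The polynomial $q(T)=\prod_{c\in\Phi}(T-c)$ is additive and $q(f(G))=q(B)$. Its supremum norm $|q|_\tau$ on the closed ball of radius $\tau$ is a continuous, strictly increasing function of $\tau$, because $q(0)=0$. By the maximum principle for $R$, the function $|q|$ attains its supremum on $B$. Hence $B$ is a closed ball. Rescale $q$ so that $|q|_\rho=1$. Reduction modulo $\mm$ then gives a surjective homomorphism $\bar q:f(G)\to k$. It vanishes on $O$, since $|q|_1<1$.

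The element $q\circ f$ of $R$ has supremum norm $1$, so it is integral over $O\langle x,w\rangle$ \cite[6.3.4, Prop.\,1]{BGR}. At a point of $G^\circ$ all the $x_i$ and $w_j$ lie in $\mm$. Evaluating an integral equation at such points and reducing modulo $\mm$, we see that $\bar q(f(G^\circ))$ consists of roots of one monic polynomial over $k$. So $\bar q$ maps a subgroup of finite index of $f(G)$ to a finite group. This is impossible because $k$ is infinite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Fix $n$, and let $m\geq n$ be given by the virtual Mittag-Leffler condition.

(1) Choose a surjection $O^r\to P_m'$, and let $S$ be the kernel of $O^r\to P'_m\to\coker\delta_n$. It is definable. By condition (2) of Definition \ref{pair}, the image of $P'_{m+1}$ in $P'_m$ lies in the image of $\mm^{\oplus r}$. So $S+\mm^{\oplus r}$ has finite index in $O^r$. By Lemma \ref{generic} we have $S=O^r$, which means that $\coker\delta_m\to\coker\delta_n$ is zero.

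(2) A finitely presented torsion $O$-module is a finite direct sum of modules $c^{-1}O/O$. So it embeds into a finite power of $C^\flat/O$. Let $\lambda_1,\dots,\lambda_s:P'_m\to C^\flat/O$ be the coordinates of such an embedding. Choose surjections $O^{r_l}\to P_l$, for $l=m,m+1,m+2$. Lifting $\lambda_j\alpha_m$ and $\lambda_j\psi_m$ separately, we get a form $g_j$ on $O^{r_m}$ that lifts $\lambda_j\delta_m$. Define $G$ and $G^\circ$ as in Lemma \ref{maximum}. Then $G$ is the preimage of $\ker\delta_m$.

We claim that the image of $\ker\delta_{m+2}$ in $P_m$ is contained in the image of $G^\circ$. The transition maps lift to matrices $T_l:O^{r_{l+1}}\to O^{r_l}$ with entries in $\mm$. Let $z\in O^{r_{m+2}}$ lift an element of $\ker\delta_{m+2}$, and set $y=T_{m+1}z$, $x=T_my$. The coordinates of $x$ and $y$ lie in $\mm$. It remains to check that $|g_j(x)|<1$.

Write the transition map $P'_{m+1}\to P'_m$ as $\pi^\varepsilon u$, with $u$ linear. Let $g'_j$ be a form on $O^{r_{m+1}}$ obtained by lifting $\lambda_ju\alpha_{m+1}$ and $\lambda_ju\psi_{m+1}$ in the same way. Since $y$ lifts an element of $\ker\delta_{m+1}$, we have $|g'_j(y)|\leq1$. Both $\alpha$ and $\psi$ commute with the transition maps. Hence the linear and the semilinear part of the form $g_j\circ T_m-\pi^\varepsilon g_j'$ each take values in $O$, so this form has coefficients in $O$. Its value at $y$ therefore lies in $\mm$. Thus $g_j(x)\in\pi^\varepsilon g'_j(y)+\mm\subset\mm$, which proves the claim.

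Now let $\lambda:P_n\to C^\flat/O$ be a coordinate of an embedding of $P_n$, and let $f$ be a linear form lifting $O^{r_m}\to P_m\to P_n\to C^\flat/O$. By the claim and the choice of $m$, the group $f(G^\circ)+O$ has finite index in $f(G)+O$. By Lemma \ref{maximum}, $\lambda$ takes finitely many values on the image of $\ker\delta_m$. So this image is finite.
\end{proof}

\section{Cohomology of period sheaves}\label{periods}
In this section $X$ is a partially proper variety over $C$. We resolve constructible sheaves by period sheaves (Lemma \ref{AS}), and we show that restriction maps are compact on the cohomology of the latter (Proposition \ref{montel}).

\subsection{Almost finitely generated modules}
We consider $A$-modules killed by a power of $p$. Such a module $M$ is {\em almost finitely generated} if, for every $\varepsilon$, the submodule $[\pi^\varepsilon]M$ is contained in a finitely generated submodule of $M$. This property clearly passes to quotients and extensions. It also passes to submodules. Indeed, it suffices to treat submodules of finitely generated modules; by d\'evissage we reduce to ideals of $O$, and every ideal $I$ contains an element $c$ with $\pi^\varepsilon I\subset cO$.

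So almost finitely generated modules form a Serre subcategory. We denote the quotient category by ${\mathcal Q}$. A map is zero in ${\mathcal Q}$ if and only if its image is almost finitely generated.

\begin{lemma}\label{factor}
Let $M$ be almost finitely generated and killed by $p^N$ and $[\pi^c]$. Then multiplication by $[\pi^{2\varepsilon}]$ on $M$ factors through a finitely presented $W_N(O)$-module killed by $[\pi^c]$.
\end{lemma}
\begin{proof}
Choose a map $L=W_N(O)^r\to M$ whose image contains $[\pi^\varepsilon]M$, and let $J$ be its kernel. Since $J$ is almost finitely generated, there is a finitely generated $J'\subset J$ containing $[\pi^\varepsilon]J$ and $[\pi^c]L$. The factorization is
$$M\xrightarrow{[\pi^\varepsilon]}L/J\xrightarrow{[\pi^\varepsilon]}L/J'\longrightarrow M.\qedhere$$
\end{proof}

\subsection{The Artin-Schreier complex}
We use the pro-\'etale site $X_{\proeet}$ of \cite{Sch13}. We identify \'etale sheaves with their pullbacks to it, which does not change their cohomology \cite[Cor.\,3.17]{Sch13}. Let $\so^{\flat+}$ be the completed tilted integral structure sheaf. We have $\so^{\flat+}/\pi=\so^+/p$ \cite[Lemma 5.10]{Sch13}. Let $\bA=W(\so^{\flat+})$ and, for $a<b$, set
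$$\bA[a,b]:=[\pi^a]\bA/[\pi^b]\bA.$$
This sheaf has no $p$-torsion, and $\bA[a,b]/p=\pi^a\so^{\flat+}/\pi^b\so^{\flat+}$. So $\sff\mapsto\sff\otimes_{\Z}\bA[a,b]$ is an exact functor. For $a'\leq a$ and $b'\leq b$ there is a canonical map $\bA[a,b]\to\bA[a',b']$. If $a\leq0<b$, then $\varphi^{-1}$ induces a map $\bA[a,b]\to\bA[a,b/p]$.

\begin{lemma}\label{AS}
Let $a\leq0<b$, and let $\sff$ be an \'etale sheaf killed by a power of $p$. We have an exact sequence on $X_{\proeet}$
$$0\to\sff\to\sff\otimes\bA[a,b]\xrightarrow{{\rm can}-\varphi^{-1}}\sff\otimes\bA[a,b/p]\to0.$$
It is functorial in $\sff$ and compatible with the canonical maps when $a$ and $b$ decrease.
\end{lemma}
\begin{proof}
By d\'evissage we may assume that $p\sff=0$, and then that $\sff=\Fp$. The map $1-\varphi^{-1}=(\varphi-1)\varphi^{-1}$ is surjective on $\so^{\flat+}[1/\pi]$ with kernel $\Fp$. This is Artin-Schreier theory on the tilts of affinoid perfectoids, which form a basis of $X_{\proeet}$. If $|x|>1$ at some point, then $|x-x^{1/p}|=|x|$ at that point. So $1-\varphi^{-1}$ is also surjective on $\pi^a\so^{\flat+}$, with kernel $\Fp$.

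Moreover $\varphi-1$ is bijective on $\pi^{b/p}\so^{\flat+}$, with inverse $-\sum_{j\geq0}\varphi^j$. So $1-\varphi^{-1}$ maps $\pi^b\so^{\flat+}$ isomorphically onto $\pi^{b/p}\so^{\flat+}$. The snake lemma concludes.
\end{proof}

\subsection{The Montel property}
Let $\sn$ be a bounded complex of sheaves of $W_N(O)$-modules on $X_{\proeet}$. We say that $\sn$ is {\em Montel} if, for all $i$ and all quasi-compact opens $U\Subset V$, the restriction $H^i(V,\sn)\to H^i(U,\sn)$ is zero in ${\mathcal Q}$.

The following remark will be used repeatedly. In an abelian category, consider objects with filtrations of length $e$, and filtered maps that are zero on the graded pieces. Then a composite of $e$ such maps is zero. Since any number of intermediate opens can be inserted in $U\Subset V$, Montel complexes are stable under extensions. They are also stable under shifts and direct summands.

\begin{lemma}\label{local}
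Assume that for every $i$, every $x\in[X]$ and every neighborhood $V$ of $x$, there is a neighborhood $W\subset V$ of $x$ such that $H^i(V,\sn)\to H^i(W,\sn)$ is zero in ${\mathcal Q}$. Then $\sn$ is Montel. In particular, the Montel property is local on $[X]$.
\end{lemma}
\begin{proof}
This is Wilder's argument for locally compact spaces (see \cite[II.17]{Bre}). We use induction on $i$, the claim being trivial for $i\ll0$. Fix $U\Subset V$. Call a compact set $Z\subset[X]$ good if it has a neighborhood $W\subset V$ such that $H^i(V,\sn)\to H^i(W,\sn)$ is zero in ${\mathcal Q}$. By hypothesis, the image of $U$ in $[X]$ is covered by finitely many good compact sets. So it suffices to show that the union of two good sets $Z_1,Z_2$ is good.

Let $W_1,W_2$ be the corresponding neighborhoods, and choose neighborhoods $W_j'\Subset W_j$ of $Z_j$. By the Mayer-Vietoris sequence, the image in ${\mathcal Q}$ of $H^i(V,\sn)\to H^i(W_1\cup W_2,\sn)$ is contained in the image of $H^{i-1}(W_1\cap W_2,\sn)$. By induction, the restriction from the latter group to $H^{i-1}(W'_1\cap W'_2,\sn)$ is zero in ${\mathcal Q}$. Hence $H^i(V,\sn)\to H^i(W_1'\cup W_2',\sn)$ is zero in ${\mathcal Q}$.
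\end{proof}

\begin{proposition}\label{montel}
Let $\sff$ be a Zariski-constructible sheaf on $X$ killed by a power of $p$, and let $a<b$. Then $\sff\otimes\bA[a,b]$ is Montel.
\end{proposition}
\begin{proof}
($\bullet$) {\em The sheaf $\so^+/p$, for $X$ smooth.} By \cite[Lemma 5.2]{Sch13}, every neighborhood of $x\in[X]$ contains an affinoid neighborhood $V$ with an \'etale map to a torus that is a composite of rational embeddings and finite \'etale maps. Choose a rational subset $W\Subset V$ that is a neighborhood of $x$. For such $W\Subset V$, the image of $H^i(V,\so^+/p)$ in $H^i(W,\so^+/p)$ is almost finitely generated, by \cite[Lemma 5.6]{Sch13}. So Lemma \ref{local} applies.

\smallskip
In the next two steps we use Lemma \ref{local} to work on a partially proper open $X'\subset X$ contained in an affinoid $\Spa(R)\subset X$.

\smallskip
($\bullet$) {\em The sheaf $\so^+/p$, for general $X$.} By resolution of singularities for excellent $\Q$-schemes \cite{Tem}, $\Spec R$ has a proper hypercovering by regular schemes. Analytifying it and restricting to $X'$, we get a proper hypercovering $X'_\bullet\to X'$ by smooth partially proper varieties.

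Proper surjections are v-covers. The \'etale cohomology and the v-cohomology of $\so^+/p$ are almost isomorphic, because both can be computed with affinoid perfectoid objects of the pro-\'etale site, on which this sheaf is almost acyclic for both topologies (\cite[Lemma 4.10]{Sch13}, \cite[Prop.\,8.8]{Sch17}). So for a quasi-compact open $U\subset X'$, with preimages $U_q\subset X'_q$, we have a spectral sequence in ${\mathcal Q}$, functorial in $U$:
$$E_1^{q,j}=H^j(U_q,\so^+/p)\Rightarrow H^{q+j}(U,\so^+/p).$$
If $U\Subset V$, then $U_q\Subset V_q$, so restriction is zero on $E_1$ by the smooth case. The remark on filtrations shows that $\so^+/p$ is Montel.

\smallskip
($\bullet$) {\em The sheaf $\sff\otimes\so^+/p$, for $p\sff=0$.} On $\Spa(R)$, the sheaf $\sff$ lies in the thick triangulated subcategory generated by the sheaves $g_*\Fp$, for finite maps $g:Y\to\Spa(R)$ \cite[Prop.\,3.6]{BH}. So we may assume that $\sff=g_*\Fp$.

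The stalk of $\so^+/p$ at a geometric point is $L^+/p$, where $L$ is the algebraic closure of the residue field and $L^+$ is its valuation ring. Hence $g^{-1}(\so^+/p)=\so_Y^+/p$. Since $g$ is finite, $g_*$ is exact and $g_*\Fp\otimes\so^+/p=g_*(\so_Y^+/p)$, as one sees on stalks (see \cite[Sec.\,2.6]{Hub}). We conclude by the previous step, applied to $g^{-1}(X')$.

\smallskip
($\bullet$) {\em The general case.} Filtering $\sff$ by the $p^j\sff$, we may assume that $p\sff=0$. Choose $e\geq0$ with $p^e(b-a)\in\Z$. Then $\sff\otimes\bA[a,b]$ is a successive extension of copies of $\sff\otimes\so^{\flat+}/\pi^{1/p^e}$. The map $\varphi^e$ identifies this sheaf semilinearly with $\sff\otimes\so^+/p$, and twisting by $\varphi^e$ preserves almost finitely generated modules.
\end{proof}

\section{\'Etale cohomology of partially proper varieties}\label{etale}
We now combine the two preceding sections. Let $X$ be a partially proper variety over $C$, with an exhaustion $(U_n)$ and a constructible system $\sff=(\sff_j)$. We have
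$$\rg_{\eet}(X,\sff)\simeq{\rm R}\lim_{n,j}\rg_{\eet}(U_n,\sff_j)\simeq{\rm R}\lim_n\rg_{\eet}(U_n,\sff_n),$$
and hence the exact sequence
\begin{equation}\label{milnor}
0\to\limone_nH^{i-1}_{\eet}(U_n,\sff_n)\to H^i_{\eet}(X,\sff)\to\lim_nH^i_{\eet}(U_n,\sff_n)\to0.
\end{equation}

\subsection{The structure theorem}

\begin{theorem}\label{structure}
There are Frobenius pairs $\delta^i$, $i\in\Z$, and exact sequences of towers
$$0\to Y^{i-1}_n\to H^i_{\eet}(U_n,\sff_n)\to Z^i_n\to0,$$
such that $Y^i$ is pro-isomorphic to $\coker\delta^i$ and $Z^i$ is pro-isomorphic to $\ker\delta^i$. If all the $\sff_n$ are killed by $p$, then so are the modules of the pairs $\delta^i$.
\end{theorem}
\begin{proof}
Set $a_n=-p^{-n}$ and $b_n=n+1$. Both sequences are strictly increasing. Fix $i$ and set
$$M_n=H^i(U_n,\sff_n\otimes\bA[a_n,b_n]),\qquad M'_n=H^i(U_n,\sff_n\otimes\bA[a_n,b_n/p]).$$
These are towers of $A$-modules, and we have two maps of towers ${\rm can},\varphi^{-1}:(M_n)\to(M'_n)$. Let $Z^i_n$ and $Y^i_n$ be the kernel and the cokernel of ${\rm can}-\varphi^{-1}$. Lemma \ref{AS} gives the exact sequences of the theorem.

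Let $\sn=\sff_{n+1}\otimes\bA[a_{n+1},b_{n+1}]$, and let $I$ be the image of $M_{n+1}=H^i(U_{n+1},\sn)$ in $H^i(U_n,\sn)$. By Proposition \ref{montel}, $I$ is almost finitely generated. For $\varepsilon$ small enough, multiplication by $[\pi^{-3\varepsilon}]$ defines a map $\bA[a_{n+1},b_{n+1}]\to\bA[a_n,b_n]$, and hence an $A$-linear map $\iota:I\to M_n$. The transition map $M_{n+1}\to M_n$ is the composite
$$M_{n+1}\longrightarrow I\xrightarrow{[\pi^{2\varepsilon}]}I\xrightarrow{[\pi^\varepsilon]\iota}M_n.$$
By Lemma \ref{factor}, it therefore factors as
$$M_{n+1}\xrightarrow{u_n}Q_n\xrightarrow{v_n}M_n,$$
where $Q_n$ satisfies condition (1) of Definition \ref{pair} and $v_n$ is $[\pi^\varepsilon]$ times an $A$-linear map. If $p\sff_{n+1}=0$, then $pQ_n=0$. In the same way we get $M'_{n+1}\xrightarrow{u'_n}Q'_n\xrightarrow{v'_n}M'_n$.

The $Q_n$ form a tower with transition maps $u_nv_{n+1}$, and likewise the $Q'_n$. Set
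$$P_n=Q_{n+1},\quad P'_n=Q'_n,\quad \alpha_n=u'_n\circ{\rm can}\circ v_{n+1},\quad \psi_n=u_n'\circ\varphi^{-1}\circ v_{n+1}.$$
This is a Frobenius pair $\delta^i$. We have maps of two-term complexes
$$(M_{n+2}\to M'_{n+2})\longrightarrow(P_n\to P'_n)\longrightarrow(M_n\to M'_n),$$
and their composites, in either order, are transition maps. They induce the required pro-isomorphisms on kernels and cokernels.
\end{proof}

\subsection{Continuity and vanishing}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. The functor $\limone$ is invariant under pro-isomorphisms. So Theorem \ref{structure} and Proposition \ref{compact} give $\limone_nY^i_n=\limone_nZ^i_n=0$ for all $i$. Hence $\limone_nH^i_{\eet}(U_n,\sff_n)=0$ for all $i$, and we conclude by \eqref{milnor}.

$(2)\Rightarrow(3)$. Take the $U_n$ to be affinoid. By \cite[Th.\,4.4]{GZ}, a Zariski-constructible sheaf of $\Z/p^N$-modules on an affinoid over $C$ has no cohomology above the dimension. So $H^i_{\eet}(U_n,\sff_n)=0$ for $i>\dim X$.

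$(3)\Rightarrow(4)$ is clear.

$(4)\Rightarrow(1)$ (compare \cite[App.\,A]{CDN2}). Assume that $C$ contains a decreasing sequence of closed balls with empty intersection. The radii decrease to a real number $1/r>0$ and do not attain it. Let $D$ be the open disc of radius $r$. Exhaust it by closed discs $U_n$ of radii $\rho_n>|p|r$, and set
$$B_n=\{c\in C:|c|<1/\rho_n\},\qquad B_\infty=\{c\in C:|c|\leq1/r\}.$$
Our balls define an element of $\lim_nC/B_n$ that does not come from $C$. Hence
$$\limone_nB_n/B_\infty=\coker\big(C\to\lim_nC/B_n\big)\neq0.$$
Since ${\rm Pic}(U_n)=0$, we have $H^1_{\eet}(U_n,\mu_p)=\so(U_n)^\times/p$. The homomorphism $u\mapsto u'(0)/u(0)$ maps $\so(U_n)^\times$ onto $B_n$, and it maps $p$-th powers into $pB_n\subset B_\infty$. So the tower $(H^1_{\eet}(U_n,\mu_p))$ surjects onto $(B_n/B_\infty)$, and its $\limone$ is nonzero. By \eqref{milnor}, $H^2_{\eet}(D,\Fp)\neq0$.
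\end{proof}

Over an arbitrary field, the theorem identifies the left term of \eqref{milnor} with a kernel of base change.

\begin{corollary}
Let $C'$ be a spherically complete algebraically closed extension of $C$. Then
$$\ker\big(H^i_{\eet}(X,\sff)\to H^i_{\eet}(X_{C'},\sff)\big)=\limone_nH^{i-1}_{\eet}(U_n,\sff_n).$$
\end{corollary}
\begin{proof}
By Theorem \ref{main} for $C'$, it suffices to show that $H^i_{\eet}(U_n,\sff_n)\to H^i_{\eet}(U_{n,C'},\sff_n)$ is injective. As a diamond, $\Spa(C')$ is the cofiltered limit of the affinoids $S$ over $C$ equipped with a $C'$-point. By \cite[Prop.\,14.9]{Sch17}, a class that dies on $U_{n,C'}$ dies on some $U_n\times S$. Since $S$ has a $C$-point, the class is zero.
\end{proof}

\subsection{The finiteness theorem}

\begin{proof}[Proof of Theorem \ref{finite}]
Write the exact sequence of Theorem \ref{structure} as $0\to Y_n\to H_n\to Z_n\to0$, with $H_n=H^i_{\eet}(U_n,\sff)$.

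(1) An essentially finite tower is Mittag-Leffler. Conversely, assume that $(H_n)$ is Mittag-Leffler. Then so is its quotient $(Z_n)$. By Proposition \ref{rigid}(2), $(Z_n)$ is essentially finite.

Fix $n$. Choose $m_0\geq n$ such that the image $I$ of $H_m$ in $H_n$ is the same for all $m\geq m_0$. For $m\geq m_0$, let $J_m\subset I$ be the image of $Y_m$. Choose $m'\geq m$ such that $Z_{m'}\to Z_m$ has finite image. Then a subgroup of finite index of $H_{m'}$ maps into $Y_m$. Since $H_{m'}$ surjects onto $I$, it follows that $J_m$ has finite index in $I$.

This holds for all $n$ and all $m\geq m_0$, so $(Y_n)$ is virtually Mittag-Leffler. By Proposition \ref{rigid}(1), it is pro-zero. So $J_m=0$ for $m$ large, and $I$ is finite.

(2) The rings $O/\pi^c$ are countable. By Theorem \ref{structure}, for every $n$ there is therefore an $m_0$ such that the image $I_m$ of $H_m$ in $H_n$ is countable for $m\geq m_0$. We conclude by an argument of Gray \cite{Gray}. If $(H_n)$ is not essentially finite, then by (1) there is an $n$ for which the sequence $(I_m)$ is not stationary. The group $\lim_mI_{m_0}/I_m$ is then uncountable. Hence so is
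$$\limone_mI_m=\coker\big(I_{m_0}\to\lim_mI_{m_0}/I_m\big),$$
which is a quotient of $\limone_mH_m$.
\end{proof}

\subsection{Examples}

\subsubsection{Stein varieties over $\Cp$}\label{steincp}
Let $X$ be a Stein variety of dimension $d$ over $\Cp$, with an exhaustion by affinoids $U_n$. By \eqref{milnor} and \cite[Th.\,4.4]{GZ}, we have $H^{d+2}_{\eet}(X,\Z_p)=0$, and therefore
$$H^{d+1}_{\eet}(X,\Z_p)/p\simeq H^{d+1}_{\eet}(X,\Fp)\simeq\limone_nH^d_{\eet}(U_n,\Fp).$$
The group $H^{d+1}_{\eet}(X,\Z_p)$ is derived $p$-complete. So, by Theorem \ref{finite}, it vanishes if and only if the tower $(H^d_{\eet}(U_n,\Fp))_n$ is essentially finite. Otherwise its reduction modulo $p$ is uncountable.

\subsubsection{Stein curves}
Let $C$ be spherically complete and let $X$ be a smooth Stein curve, possibly of infinite genus. By Theorem \ref{main} and the Kummer sequence, ${\rm Pic}(X)$ is $p$-divisible. Moreover, the map
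$$H^i_{\eet}(X,\Q_p)\to H^i_{\proeet}(X,\Q_p)$$
is injective for all $i$. Indeed, for $i\geq2$ the source vanishes. For $i\leq1$, the group $H^i_{\eet}(X,\Z_p)$ injects into $\lim_nH^i_{\eet}(U_n,\Z_p)$. Each term of this limit is torsion free, so it injects into $H^i_{\proeet}(U_n,\Q_p)=H^i_{\eet}(U_n,\Z_p)[1/p]$.

\subsubsection{The Drinfeld tower}

\begin{proof}[Proof of Corollary \ref{drinfeld}]
The space $\sm^d_{n,C}$ is finite over a countable disjoint union of Drinfeld symmetric spaces. So it is Stein, and (1) follows from Theorem \ref{main}.

For (2), let $G={\rm GL}_2(\Q_p)$, let $\sg$ be the absolute Galois group of $\Q_p$, and let ${\rm W}\subset\sg$ be the Weil group. Let $X$ be the quotient of $\sm^1_{n,\Cp}$ by the central element $p\in G$. Then $\sm^1_{n,\Cp}$ is a disjoint union of copies of $X$, freely permuted by $p^{\Z}$. The curve $X$, its $G$-action and its map to the Drinfeld half-plane are defined over $\Q_p$ (see the introduction of \cite{CDN5}). By Section \ref{steincp}, it suffices to show that the tower $(H^1_{\eet}(U_m,\Fp))_m$ of an exhaustion of $X$ is not essentially finite. Assume that it is.

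For an edge $e$ of the Bruhat-Tits tree, let $X_e\subset X$ be the affinoid lying over the closed edge. The $X_e$ cover $X$, and two distinct ones are disjoint or meet in the preimage of a vertex. We have the \v{C}ech exact sequence
$$0\to\check H^1(\{X_e\},\mu_p)\to H^1_{\eet}(X,\mu_p)\to\prod_eH^1_{\eet}(X_e,\mu_p).$$
By assumption, the image of $H^1_{\eet}(X,\mu_p)$ in each $H^1_{\eet}(X_e,\mu_p)$ is finite. The groups $H^0(X_e\cap X_{e'},\mu_p)$ are finite as well, and $\sg$ acts smoothly on all these finite groups. The action of $G$ commutes with $\sg$ and is transitive on edges and on vertices. So a single open normal subgroup $\sg'\subset\sg$ acts trivially on all of them. It follows that
\begin{equation}\label{unip}
(\sigma-1)^2=0\ \text{ on }H^1_{\eet}(X,\mu_p),\qquad\sigma\in\sg'.
\end{equation}

Fix a supercuspidal $(\varphi,N,\sg)$-module $M$ of rank $2$ and slope $1/2$, with tame inertial type. Its Jacquet-Langlands representation has level $1$. After an unramified twist, the central element $p$ acts trivially on it. Each choice of a Hodge line ${\mathcal L}$, over a finite extension $L$ of $\Q_p$, gives an absolutely irreducible two-dimensional $L$-representation $V=V_{M,{\mathcal L}}$ of $\sg$ with weights $0$ and $1$. By \cite[Th.\,0.2]{CDN1}, there is a ${\rm W}$-equivariant embedding $V\hookrightarrow H^1_{\eet}(X,L(1))$.

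The group $H^1_{\eet}(X,\so_L(1))$ is torsion free and $p$-adically separated. So $\Lambda=V\cap H^1_{\eet}(X,\so_L(1))$ is a lattice in $V$, and $\Lambda/p$ injects into $\so_L\otimes H^1_{\eet}(X,\mu_p)$. By \eqref{unip} and the density of ${\rm W}$ in $\sg$, the normal subgroup $\sg'$ acts unipotently on $\Lambda/p$. Hence the semisimplified reduction of $V$ factors through the finite group $\sg/\sg'$. So the $V_{M,{\mathcal L}}$ have only finitely many semisimplified reductions over $\overline{\bf F}_p$ as $L$ and ${\mathcal L}$ vary.

This contradicts Savitt's computation of these reductions for $p>2$ \cite[Th.\,6.12]{Sav}. When the parameter of the Hodge line is a unit, the reduction is reducible, and the unramified parts of its two characters take infinitely many values as the residue class of the parameter runs through $\overline{\bf F}_p^\times$.
\end{proof}

\end{document}
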